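\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title{The Spectrum of Random Inner-product Kernel Matrices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $n$-by-$n$ matrix with zero diagonal and entries $f(X_i^TX_j)$, built from independent Gaussian vectors in $\R^p$ and a possibly discontinuous function $f$. Cheng and Singer proved that when $p$ and $n$ grow proportionally, its spectral distribution has a limit whose Stieltjes transform solves a cubic equation. We give a short proof of this theorem under its original hypotheses. The kernel is approximated by a Lipschitz function. The Gaussian Poincar\'e inequality and a calculation with two-dimensional normal vectors then give one identity for traces against the resolvent, and the cubic follows from two instances of that identity.
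\end{abstract}

\section{Introduction}

Kernel methods in statistics and machine learning represent a data set by the matrix of its pairwise similarities, and many of them act through the eigenvalues of that matrix. To interpret these eigenvalues one needs to know how they behave when the data are pure noise. A basic model takes independent vectors $X_1,\dots,X_n\sim\cN(0,p^{-1}I_p)$ and a real function $f(\cdot\,;p)$, and sets
\begin{equation}\label{eq:A}
A_{ij}=f(X_i^TX_j;p)\quad(i\ne j),\qquad A_{ii}=0 .
\end{equation}

Let $p,n\to\infty$ with $p/n=\gamma\in(0,\infty)$. For linear $f$ the spectrum follows the Marcenko-Pastur (M.P.) law \cite{MP}, up to shift and scale, and El Karoui \cite{EK} showed that a fixed smooth $f$ behaves like a linear one. Cheng and Singer \cite{CS} treated rough kernels that vary on the scale $p^{-1/2}$ of the inner products, and found a new family of limits. Their proof truncates the kernel to a polynomial and splits every $X_i$ along and across $X_n$. It then Taylor-expands the entries of a minor of $A$, and controls the resulting errors by a spectral norm bound for polynomial kernel matrices and by moment estimates for several quadratic forms.

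Later work extended the theorem. Do and Vu \cite{DV} reduced non-Gaussian data to the Gaussian case. Fan and Montanari \cite{FM} recognized the limit as a free convolution of M.P. and semi-circle laws, and suggested that their combinatorial analysis of the spectral norm could be adapted to reprove it. Two further proofs cover the wider regime $n\asymp p^\ell$, which we do not treat. Lu and Yau \cite{LY} work with Gegenbauer polynomials on the sphere. Dubova, Lu, McKenna and Yau \cite{DLMY} approximate $A$ by a generalized covariance matrix of tensor features and study an enlarged resolvent. In each of these works a substantial part of the effort goes into the analysis of polynomial kernels.

Our proof works with Lipschitz kernels, and does not expand the minor. Let $G$ be the resolvent of such a kernel matrix. We compute $\E\,\Tr(A_hG)$, where $A_h$ is the matrix of a second kernel $h$ on the same data. Two estimates suffice: the entry $G_{nn}$ has small variance, and the conditional covariance of the last columns is nearly affine in the Gram matrix. Choosing for $h$ the kernel itself, and then the identity function, gives two equations in two unknowns, and elimination gives the cubic. We need no identities for orthogonal polynomials, no combinatorics, no concentration of quadratic forms, and no bound on a spectral norm other than by the Frobenius norm.

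The ingredients have precedents. Deleting one data point, passing to the mean Stieltjes transform and perturbing the kernel in $L^2$ are all steps in \cite{CS}. The closest work in structure is \cite{DLMY}, which also closes its equations with an auxiliary trace. Concentration for Lipschitz nonlinearities was used by Louart, Liao and Couillet \cite{LLC} for random feature matrices, and by Amini and Razaee \cite{AR} for kernel matrices. The linearization of a conditional covariance appears in the work of Fan and Wang \cite{FW} on random features, in the spirit of \cite{EK}. Applying the Poincar\'e inequality to resolvents is a standard method \cite{PS}. What we contribute is the combination, which to our knowledge has not been used for the matrix (\ref{eq:A}).

Sec.~\ref{sec:review} collects the classical tools. The theorem is stated in Sec.~\ref{sec:model} and proved in Sec.~\ref{sec:proof}, and Sec.~\ref{sec:discussion} comments on the proof. The algebra of the cubic equation is in Appendix~\ref{sec:cubic}.

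Notations: $|x|$ is the Euclidean length of a vector, $\|M\|$ and $\|M\|_F$ are the spectral and Frobenius norms of a matrix, and $\|W\|_2=(\E|W|^2)^{1/2}$ for a random variable. The letter $\zeta$ denotes a standard normal variable, and $z=u+iv$ has $v>0$. Constants in $\cO(\cdot)$ depend only on $z$, $\gamma$ and the Lipschitz bound $\Lambda$ of Sec.~\ref{sec:proof}.

\section{Review of the Stieltjes Transform and of Concentration}\label{sec:review}

\subsection{The Stieltjes Transform}

A probability measure $\mu$ on $\R$ has Stieltjes transform $m(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$. We use two standard facts \cite[Appendix B]{BS}. First, $\mu$ is the weak limit of $\pi^{-1}\Im m(u+iv)\,du$ as $v\to0+$. Second, probability measures converge weakly to $\mu$ if their transforms converge to $m$ at every $z$.

For a real symmetric $n$-by-$n$ matrix $A$, let $ESD_A$ be the measure that gives mass $1/n$ to each eigenvalue. Its transform is $m_A(z)=n^{-1}\Tr\,G$, where $G=(A-zI)^{-1}$ has $\|G\|\le1/v$. If $\tilde A$ is another such matrix, then $G-\tilde G=G(\tilde A-A)\tilde G$. Hence
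\begin{equation}\label{eq:perturb}
|m_A(z)-m_{\tilde A}(z)|\le\frac{\|A-\tilde A\|_F}{v^2\sqrt n},
\qquad
|m_A(z)-m_{\tilde A}(z)|\le\frac{2\,\mathrm{rank}(A-\tilde A)}{nv},
\end{equation}
the first by Cauchy-Schwarz and the second by $|\Tr\,M|\le\mathrm{rank}(M)\|M\|$.

\subsection{Two Concentration Inequalities}

The \emph{Gaussian Poincar\'e inequality} \cite[Chapter 2]{PS} says that a bounded real $C^1$ function $W$ of finitely many independent $\cN(0,p^{-1})$ variables satisfies
\begin{equation}\label{eq:poincare}
Var(W)\le p^{-1}\E|\nabla W|^2 .
\end{equation}
\emph{McDiarmid's inequality} \cite{McD} concerns a real function $W$ of $n$ independent arguments that moves by at most $c$ when one argument is changed. It gives $\Pr[|W-\E W|>s]\le2e^{-2s^2/(nc^2)}$. The following consequence is well known; see \cite{GL,CS}.

\begin{lemma}[passing to the mean]\label{lem:as}
For the matrix (\ref{eq:A}) and each fixed $z$, $m_A(z)-\E m_A(z)\to0$ almost surely.
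\end{lemma}
\begin{proof}
Changing one $X_i$ alters one row and one column of $A$, so by Eqn.~(\ref{eq:perturb}) it moves $m_A(z)$ by at most $4/(nv)$. Apply McDiarmid's inequality to the real and imaginary parts, and then the Borel-Cantelli lemma.
\end{proof}

\section{Random Inner-product Kernel Matrices}\label{sec:model}

\subsection{Model and Notations}

Let $X$ be the $p$-by-$n$ matrix with columns $X_i$, and let $S=X^TX$. For a real function $g$ define
\[
(A_g)_{ij}=p^{-1/2}g(\sqrt p\,S_{ij})\quad(i\ne j),\qquad (A_g)_{ii}=0 .
\]
Thus $A=A_k$ for the rescaled kernel $k(x;p)=\sqrt p\,f(x/\sqrt p;p)$. We write $B$ for the matrix of the identity function, that is, $S$ with its diagonal set to zero.

Each entry of $S-I$ is an average of $p$ independent copies of a fixed centered variable with finite fourth moment. Therefore
\begin{equation}\label{eq:S}
\E(S-I)_{ij}^2=\cO(p^{-1}),\qquad \E(S-I)_{ij}^4=\cO(p^{-2}),\qquad
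\E\|B\|_F\le\E\|S\|_F=\cO(\sqrt n).
\end{equation}

Put $\xi_p=\sqrt p\,X_1^TX_2$. We realize $\zeta$ as $\xi_p/|X_2|$, which is standard normal and independent of $X_2$. Since $\E|X_2|^{2j}=\prod_{i=0}^{j-1}(1+2i/p)\to1$, and odd moments of $\xi_p$ vanish,
\begin{equation}\label{eq:xi}
\|\xi_p-\zeta\|_2\to0,\qquad \E\xi_p^j\to\E\zeta^j\quad\text{for every }j .
\end{equation}

To state the hypotheses, let $P_{0,p}=1,\ P_{1,p}=x,\ P_{2,p},\dots$ be the orthonormal polynomials for the law of $\xi_p$, and set
\[
a_{l,p}=\E\,k(\xi_p;p)P_{l,p}(\xi_p),\qquad k_L(x;p)=\sum_{l=0}^La_{l,p}P_{l,p}(x).
\]

\subsection{Statement of the Main Theorem}

We keep the three conditions of \cite{CS}, with their names.
\begin{enumerate}
\item \textbf{(C.Variance)} $k(\xi_p;p)$ has mean zero and finite variance $\nu_p$, and $\nu_p\to\nu<\infty$.
\item \textbf{(C.$p$-Uniform)} Given $\epsilon>0$, there is an $L$ with $\|k(\xi_p;p)-k_L(\xi_p;p)\|_2\le\epsilon$ for all large $p$.
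\item \textbf{(C.$a_1$)} $a_{1,p}=\E\,\xi_pk(\xi_p;p)$ has a limit $a$.
\end{enumerate}

\begin{remark}
Cauchy-Schwarz gives $a^2\le\nu$. The square of the norm in the second condition equals $\sum_{l>L}a_{l,p}^2$, because $\xi_p$ has an exponential moment and so the polynomials are complete.
\end{remark}

\begin{theorem}[the limiting spectrum; Cheng and Singer]\label{thm:main}
Let $X_1,\dots,X_n\sim\cN(0,p^{-1}I_p)$ be independent, and let the three conditions hold. For every $z$ with $\Im z>0$, the equation
\begin{equation}\label{eq:m}
-\frac1m=z+a\left(1-\frac1{1+\frac a\gamma m}\right)+\frac{\nu-a^2}{\gamma}\,m
\end{equation}
has exactly one solution $m(z)$ with positive imaginary part. This solution is the Stieltjes transform of a probability measure $\mu$, and almost surely $ESD_A\to\mu$ weakly as $p,n\to\infty$ with $p/n=\gamma$.

The measure $\mu$ has a density, except when $\nu=0$ or when $\nu=a^2$ and $\gamma<1$. It is given explicitly in Appendix~\ref{sec:cubic}.
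\end{theorem}

\begin{remark}
The statement in \cite[Thm.~3.4]{CS} calls $\mu$ continuous without listing exceptions. They are necessary, since in these cases $\mu$ has an atom at $-a$. The M.P. exception is also noted in \cite{FM}.
\end{remark}

For $\Im m>0$, multiplication by $\gamma m(\gamma+am)$ shows that Eqn.~(\ref{eq:m}) is equivalent to $F(m;a,\nu)=0$, where
\begin{equation}\label{eq:F}
F(m;a,\nu)=(\gamma+am)(\gamma+\gamma zm+\nu m^2)-a^3m^3 .
\end{equation}

\section{Proof of the Main Theorem}\label{sec:proof}

For $\Lambda\ge1$, let $\cL_\Lambda$ be the set of $C^1$ functions $g$ with $|g'|\le\Lambda$ and $\E g(\zeta)=0$. It contains the identity function, and its members satisfy $|g(x)|\le\Lambda(1+|x|)$. For $g,h\in\cL_\Lambda$ put
\[
a_g=\E\,\zeta g(\zeta),\qquad \nu_{gh}=\E\,g(\zeta)h(\zeta).
\]
Secs.~\ref{sec:var} and \ref{sec:cov} prove one estimate each, and Sec.~\ref{sec:mainproof} deduces the theorem. The estimates are uniform over $\cL_\Lambda$, so $g$ and $h$ may depend on $p$.

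\subsection{Variance Bound}\label{sec:var}

\begin{lemma}[a diagonal entry of the resolvent]\label{lem:var}
If $g\in\cL_\Lambda$ and $G=(A_g-zI)^{-1}$, then $\|G_{nn}-\E G_{nn}\|_2=\cO(n^{-1/4})$.
\end{lemma}
\begin{proof}
Let a dot denote the derivative with respect to $X$ in a direction $H\in\R^{p\times n}$. Then $\dot S=H^TX+X^TH$, $|(\dot A_g)_{ij}|\le\Lambda|\dot S_{ij}|$ and $\dot G=-G\dot A_gG$. So
\[
|\dot G_{nn}|\le v^{-2}\|\dot A_g\|_F\le2\Lambda v^{-2}\|X\|\,\|H\|_F .
\]
Apply Eqn.~(\ref{eq:poincare}) to the real and imaginary parts of $G_{nn}$. As $\|X\|^2\le\|S\|_F$, Eqn.~(\ref{eq:S}) gives
\[
\E|G_{nn}-\E G_{nn}|^2\le8\Lambda^2v^{-4}p^{-1}\E\|S\|_F=\cO(n^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Conditional Covariance}\label{sec:cov}

Separate the last row and column by writing
\[
A_g=\begin{bmatrix}A_g^{(n)}&w_g\\ w_g^T&0\end{bmatrix},
\]
and define $B^{(n)}$ likewise. Let $\E_n$ denote expectation over $X_n$ alone.

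\begin{lemma}[covariance of the last columns]\label{lem:cov}
For $g,h\in\cL_\Lambda$,
\[
p\,\E_n[w_gw_h^T]=\nu_{gh}I+a_ga_hB^{(n)}+\Delta,\qquad\text{where}\quad\E\|\Delta\|_F^2=\cO(1).
\]
\end{lemma}
\begin{proof}
For a $2$-by-$2$ covariance matrix $\Sigma$ and $(Z_1,Z_2)\sim\cN(0,\Sigma)$, set
\[
\Psi(\Sigma)=\E\,g(Z_1)h(Z_1),\qquad\Phi(\Sigma)=\E\,g(Z_1)h(Z_2).
\]
Both are $\cO(1+\|\Sigma\|_F)$, by the linear growth of $g$ and $h$. On the ball $\|\Sigma-I\|_F\le1/2$ their first and second derivatives are $\cO(1)$, as one sees by differentiating the normal density under the integral sign.

We have $\Psi(I)=\nu_{gh}$. Since $\E g(\zeta)=\E h(\zeta)=0$, the function $\Phi$ vanishes at $\mathrm{diag}(s,1)$ and $\mathrm{diag}(1,s)$ for all $s>0$. Thus $\Phi$ and its derivatives in $\Sigma_{11}$ and $\Sigma_{22}$ vanish at $I$. Differentiating the density in $\Sigma_{12}$ at $I$ multiplies it by $x_1x_2$, so the remaining derivative is $a_ga_h$. It follows that
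\[
\Psi(\Sigma)=\nu_{gh}+\cO(\|\Sigma-I\|_F),\qquad
\Phi(\Sigma)=a_ga_h\Sigma_{12}+\cO(\|\Sigma-I\|_F^2)
\]
for all $\Sigma$: inside the ball by Taylor's formula, and outside it by the growth bound.

Given $X_1,\dots,X_{n-1}$, and distinct $i,j<n$, the pair $(\sqrt p\,S_{in},\sqrt p\,S_{jn})$ is centered normal with covariance $\Sigma=\left[\begin{smallmatrix}S_{ii}&S_{ij}\\S_{ij}&S_{jj}\end{smallmatrix}\right]$. The $(i,i)$ and $(i,j)$ entries of $p\,\E_n[w_gw_h^T]$ are therefore $\Psi(\Sigma)$ and $\Phi(\Sigma)$. By Eqn.~(\ref{eq:S}), $\E\Delta_{ii}^2=\cO(p^{-1})$ and $\E\Delta_{ij}^2=\cO(p^{-2})$. Summing over the entries proves the lemma.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}
It is enough to show that, for each fixed $z$,
\begin{equation}\label{eq:goal}
F(\E m_A(z);a,\nu)\to0 .
\end{equation}
Indeed, every limit point of the bounded sequence $\E m_A(z)$ is then a root of $F$ with $\Im m\ge0$. By Lemma~\ref{lem:unique} there is at most one such root, and it is not real. So the solution $m(z)$ exists, is unique, and is the limit of $\E m_A(z)$. The measures $\E\,ESD_A$ have bounded second moments $(n-1)\nu_p/p$, so a subsequence converges to a probability measure $\mu$, whose transform must be $m$. By Lemma~\ref{lem:as}, almost surely $m_A(z)\to m(z)$ on a countable dense set of $z$, and hence at all $z$ because $|m_A'(z)|\le v^{-2}$. This gives $ESD_A\to\mu$. The assertions on the density concern Eqn.~(\ref{eq:m}) alone, and are proved in Appendix~\ref{sec:cubic}.

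\medskip
\textbf{Step 1. Reduction to Lipschitz kernels.}
Fix $\epsilon\in(0,1)$, and suppress the argument $p$ of the kernels. Choose $L$ from \textbf{(C.$p$-Uniform)} and write $k_L(x)=\sum_{j\le L}c_jx^j$. Then
\[
\sum_{i,j\le L}c_ic_j\,\E\xi_p^{i+j}=\|k_L(\xi_p)\|_2^2\le\nu_p .
\]
By Eqn.~(\ref{eq:xi}), the matrix of this quadratic form tends to the positive definite matrix $(\E\zeta^{i+j})$. So the $c_j$ stay bounded as $p\to\infty$, and so does $\|\xi_pk_L(\xi_p)\|_2$.

Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-\rho,\rho]$, and put $\phi=\chi k_L$. For a large enough $\rho$ independent of $p$, and all large $p$,
\[
\|k(\xi_p)-\phi(\xi_p)\|_2\le\epsilon+\rho^{-1}\|\xi_pk_L(\xi_p)\|_2\le2\epsilon .
\]
Also $|\phi'|\le\Lambda$ for some $\Lambda\ge1$ independent of $p$, whence $\|\phi(\xi_p)-\phi(\zeta)\|_2\to0$ by Eqn.~(\ref{eq:xi}). Since $\E k(\xi_p)=0$, we get $|\E\phi(\zeta)|\le2\epsilon+o(1)$. Thus $g=\phi-\E\phi(\zeta)$ lies in $\cL_\Lambda$, and for large $p$
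\begin{equation}\label{eq:approx}
\|k(\xi_p)-g(\xi_p)\|_2\le5\epsilon,\qquad\|k(\xi_p)-g(\zeta)\|_2\le5\epsilon .
\end{equation}
Combining the first bound with Eqn.~(\ref{eq:perturb}), and the second with Eqn.~(\ref{eq:xi}), we find
\[
|\E m_A(z)-\E m_{A_g}(z)|\le\frac{5\epsilon}{v^2\sqrt\gamma},\qquad
|a_g-a|\le5\epsilon+o(1),\qquad|\sqrt{\nu_{gg}}-\sqrt\nu|\le5\epsilon+o(1).
\]
Step 2 will show that
\begin{equation}\label{eq:lip}
F(\E m_{A_g}(z);a_g,\nu_{gg})=\cO(n^{-1/4})\qquad\text{for }g\in\cL_\Lambda .
\end{equation}
The polynomial $F$ is Lipschitz on bounded sets, so $\limsup|F(\E m_A(z);a,\nu)|\le C\epsilon$, where $C$ depends only on $z,\gamma,a,\nu$. As $\epsilon$ is arbitrary, Eqn.~(\ref{eq:goal}) follows.

\medskip
\textbf{Step 2. One trace identity, used twice.}
Let $g,h\in\cL_\Lambda$, and put
\[
G=(A_g-zI)^{-1},\quad G^{(n)}=(A_g^{(n)}-zI)^{-1},\quad
\bar m=\frac1n\E\,\Tr\,G,\quad t=\frac1n\E\,\Tr(BG).
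\]
We claim that
\begin{equation}\label{eq:identity}
\frac1n\E\,\Tr(A_hG)=-\frac{\bar m}{\gamma}\,\bigl(\nu_{gh}\bar m+a_ga_ht\bigr)+\cO(n^{-1/4}).
\end{equation}

The last column of $(A_g-zI)G=I$ shows that $(G_{in})_{i<n}=-G_{nn}G^{(n)}w_g$. The indices are exchangeable, so $\E G_{nn}=\bar m$ and
\[
\frac1n\E\,\Tr(A_hG)=\E(A_hG)_{nn}=-\E\bigl[G_{nn}\,w_h^TG^{(n)}w_g\bigr].
\]
We have $\E|w_g|^4\le(n/p)^2\,\E g(\xi_p)^4=\cO(1)$, and the same for $h$, so $\|w_h^TG^{(n)}w_g\|_2=\cO(1)$. By Lemma~\ref{lem:var} and Cauchy-Schwarz, we may replace $G_{nn}$ by $\bar m$ at a cost of $\cO(n^{-1/4})$. Next, $G^{(n)}$ does not depend on $X_n$, and $\|G^{(n)}\|_F\le\sqrt n/v$. Lemma~\ref{lem:cov} therefore gives
\[
\E\bigl[w_h^TG^{(n)}w_g\bigr]=\frac1p\,\E\,\Tr\bigl[(\nu_{gh}I+a_ga_hB^{(n)})G^{(n)}\bigr]+\cO(n^{-1/2}).
\]
To remove the superscripts, border $G^{(n)}$ with a zero last row and column, and call the result $\hat G$. Only the last row of $(A_g-zI)(G-\hat G)$ is non-zero, so $G-\hat G$ has rank at most one, and its norm is at most $2/v$. Removing the superscripts thus changes the right side by $\cO(p^{-1}(1+\E\|B\|_F))=\cO(n^{-1/2})$. The main term becomes $\gamma^{-1}(\nu_{gh}\bar m+a_ga_ht)$, which proves Eqn.~(\ref{eq:identity}).

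Now take $h=g$, for which $A_hG=I+zG$. Then take $h(x)=x$, for which $A_h=B$, $a_h=1$ and $\nu_{gh}=a_g$. The two resulting equations are
\begin{align*}
\gamma+\gamma z\bar m+\nu_{gg}\bar m^2+a_g^2\bar m\,t&=\cO(n^{-1/4}),\\
a_g\bar m^2+(\gamma+a_g\bar m)\,t&=\cO(n^{-1/4}).
\end{align*}
Multiply the first by $\gamma+a_g\bar m$ and the second by $a_g^2\bar m$, both of which are bounded, and subtract. The unknown $t$ cancels, and what remains is Eqn.~(\ref{eq:lip}).
\end{proof}

\subsection{Model $X_i\sim\mathcal U(S^{p-1})$}

The spherical version, sketched in \cite[Sec.~4.4]{CS}, needs no further estimate. Build $A$ from the unit vectors $X_i/|X_i|$, and impose the three conditions with $\xi_p'=\xi_p/(|X_1||X_2|)$ in place of $\xi_p$. Since $\zeta=|X_1|\,\xi_p'$ with independent factors, Eqn.~(\ref{eq:xi}) holds for $\xi_p'$. Step 1 then yields $g\in\cL_\Lambda$ satisfying Eqn.~(\ref{eq:approx}) with $\xi_p'$. Moreover $\|g(\xi_p')-g(\xi_p)\|_2\le\Lambda\|\xi_p'-\xi_p\|_2\to0$. So Eqn.~(\ref{eq:perturb}) compares the spherical matrix $A$ directly with the Gaussian matrix $A_g$, and the rest of the proof is unchanged.

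\section{Summary and Discussion}\label{sec:discussion}

We have derived Thm.~\ref{thm:main} from the single identity (\ref{eq:identity}). The argument also shows why only $a$ and $\nu$ survive in the limit. Once $G_{nn}$ is nearly constant, the last column of the matrix enters only through its conditional second moments. The diagonal ones are close to $\nu/p$. The off-diagonal ones involve nearly independent normal variables, and to first order they see only the linear part of the kernel. The same proof covers $p/n\to\gamma$: run Step 2 with $p/n$ in place of $\gamma$, and use that $F$ is a polynomial in $\gamma$ as well.

Normality is used for the Poincar\'e inequality and for the conditional law in Lemma~\ref{lem:cov}. For other data distributions we refer to \cite{DV,DLMY}. Our approximation is in the Frobenius norm, so it gives no information on the extreme eigenvalues, which are studied in \cite{FM}.

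\appendix
\section{Solution of the Equation of $m(z)$}\label{sec:cubic}

Put $b=(\nu-a^2)/\gamma\ge0$. The next proof is the usual Cauchy-Schwarz argument for equations of M.P. type; compare \cite{BS}.

\begin{lemma}[uniqueness]\label{lem:unique}
For $\Im z>0$, the polynomial $F(\cdot\,;a,\nu)$ has no real root and at most one root with $\Im m>0$. Such a root satisfies $b|m|^2<1$.
\end{lemma}
\begin{proof}
For real $m$ we have $\Im F=\gamma vm(\gamma+am)$. This vanishes only if $m=0$ or $am=-\gamma$, and then $F$ equals $\gamma^2$ or $\gamma^3$. So no root is real.

For non-real $m$, Eqn.~(\ref{eq:m}) reads $K(m)=z$, where $K(m)=-1/m-a^2m/(\gamma+am)-bm$. Direct subtraction gives
\[
K(m_1)-K(m_2)=\frac{m_1-m_2}{m_1m_2}\bigl(1-V(m_1)^TV(m_2)\bigr),\qquad
V(m)=\Bigl(\frac{\sqrt\gamma\,am}{\gamma+am},\ \sqrt b\,m\Bigr)^T .
\]
Take for $m_1$ a root $m$ with $\Im m>0$, and for $m_2$ its complex conjugate. Then $v=|m|^{-2}(1-|V(m)|^2)\,\Im m$. Hence $|V(m)|<1$, and in particular $b|m|^2<1$. If $m_1$ and $m_2$ are two such roots, then $|V(m_1)^TV(m_2)|<1$, and the display forces $m_1=m_2$.
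\end{proof}

If $\nu>a^2$, the lemma bounds $m(z)$ uniformly, so by the inversion formula $\mu$ has a density bounded by $1/(\pi\sqrt b)$. It remains to describe $\mu$ in each case.

If $a=0$, Eqn.~(\ref{eq:m}) is the equation of the semi-circle law of variance $\nu/\gamma$, which degenerates to $\delta_0$ when $\nu=0$. If $\nu=a^2>0$, it is the equation of the law of $a(W-1)$, where $W$ has the M.P. distribution
\[
(1-\gamma)^+\delta_0+\frac{\gamma}{2\pi x}\sqrt{(x_+-x)^+(x-x_-)^+}\,dx,\qquad x_\pm=(1\pm\gamma^{-1/2})^2 ;
\]
see \cite[Chapters 2-3]{BS} for these two transforms. The latter law has an atom if $\gamma<1$, and a density otherwise.

Finally let $0<a^2<\nu$. At a real point $z=u$, the equation $F=0$ becomes $m^3+\alpha_2m^2+\alpha_1m+\alpha_0=0$, with
\[
(\alpha_2,\alpha_1,\alpha_0)=\frac{1}{ab}\,(\nu+au,\ a+\gamma u,\ \gamma).
\]
As in \cite[Appendix A]{CS}, set $Q=(3\alpha_1-\alpha_2^2)/9$, $R=(9\alpha_1\alpha_2-27\alpha_0-2\alpha_2^3)/54$ and $D=Q^3+R^2$. The three roots depend continuously on $z$. If $D\le0$ they are all real at $z=u$, so $\Im m(u+iv)\to0$ as $v\to0+$. If $D>0$, one of them lies in the upper half-plane. It stays there for small $v$, and so it is the limit of $m(u+iv)$ by Lemma~\ref{lem:unique}. Cardano's formula, with real cube roots, gives
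\[
y(u):=\lim_{v\to0+}\Im m(u+iv)=
\begin{cases}
0,&D\le0,\\[2pt]
\frac{\sqrt3}{2}\bigl((\sqrt D+R)^{1/3}+(\sqrt D-R)^{1/3}\bigr),&D>0 .
\end{cases}
\]
By bounded convergence in the inversion formula, the density of $\mu$ is $y/\pi$.

\begin{thebibliography}{99}

\bibitem{AR} A.~A. Amini and Z.~S. Razaee. Concentration of kernel matrices with application to kernel spectral clustering. \emph{Ann. Statist.} 49 (2021), 531--556.

\bibitem{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.

\bibitem{CS} X.~Cheng and A.~Singer. The spectrum of random inner-product kernel matrices. \emph{Random Matrices Theory Appl.} 2 (2013), 1350010. arXiv:1202.3155.

\bibitem{DV} Y.~Do and V.~Vu. The spectrum of random kernel matrices: universality results for rough and varying kernels. \emph{Random Matrices Theory Appl.} 2 (2013), 1350005. arXiv:1206.3763.

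\bibitem{DLMY} S.~Dubova, Y.~M. Lu, B.~McKenna and H.-T. Yau. Universality for the global spectrum of random inner-product kernel matrices in the polynomial regime. arXiv:2310.18280.

\bibitem{EK} N.~El Karoui. The spectrum of kernel random matrices. \emph{Ann. Statist.} 38 (2010), 1--50.

\bibitem{FM} Z.~Fan and A.~Montanari. The spectral norm of random inner-product kernel matrices. \emph{Probab. Theory Related Fields} 173 (2019), 27--85. arXiv:1507.05343.

\bibitem{FW} Z.~Fan and Z.~Wang. Spectra of the conjugate kernel and neural tangent kernel for linear-width neural networks. \emph{Advances in Neural Information Processing Systems} 33 (2020). arXiv:2005.11879.

\bibitem{GL} A.~Guntuboyina and H.~Leeb. Concentration of the spectral measure of large Wishart matrices with dependent entries. \emph{Electron. Commun. Probab.} 14 (2009), 334--342.

\bibitem{LLC} C.~Louart, Z.~Liao and R.~Couillet. A random matrix approach to neural networks. \emph{Ann. Appl. Probab.} 28 (2018), 1190--1248. arXiv:1702.05419.

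\bibitem{LY} Y.~M. Lu and H.-T. Yau. An equivalence principle for the spectrum of random inner-product kernel matrices with polynomial scalings. arXiv:2205.06308.

\bibitem{MP} V.~A. Marcenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} 1 (1967), 457--483.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press, 1989.

\bibitem{PS} L.~Pastur and M.~Shcherbina. \emph{Eigenvalue Distribution of Large Random Matrices}. American Mathematical Society, 2011.

\end{thebibliography}

\end{document}
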